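\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\eps{{\varepsilon}}
\def\one{{\mathbf 1}}
\def\dtv{{\mathbf{d_{TV}}}}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}
\title{Two-sided Poisson approximation of Poisson-driven point\\ processes and exact rates for large cells in random mosaics}
\author{Claude}
\date{Autonomous unpublished manuscript}
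\maketitle

\begin{abstract}
\noindent We consider point processes obtained by selecting tuples of a Poisson process according to a stabilizing rule. Otto (2025) bounded their total variation distance to a Poisson process from above. We prove a sharper upper bound and a lower bound. For bounded mean, the two match up to a constant factor and a term involving only two independent copies of the process. They match without that term if the points are marked with their local configurations. We apply this to large cells of the Poisson-Voronoi and Poisson-Delaunay mosaics and find the exact exponent of the error for every size functional, with no assumption on the shape of large cells. For the volume we identify the exponent in every dimension, and in the Delaunay case also the logarithmic factor.
\end{abstract}

\section{Introduction}
Extreme values in stochastic geometry are usually studied through a point process of exceedances. For instance, one keeps those cells of a random mosaic whose size passes a high threshold and compares their centres with a Poisson process. Upper bounds for the error of this comparison are known in great generality. This article is about its true order.

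Let $\eta$ be a Poisson process, let $g$ be a $\{0,1\}$-valued function that selects $m$-tuples of its points, and let $z$ assign a centre, or a more general mark, to each selected tuple. We study
\begin{align}
\xi:=\frac1{m!}\sum_{\x\in\eta^{(m)}}g(\x,\eta)\,\delta_{z(\x,\eta)}\label{xi}
\end{align}
when the selection of a tuple is determined by $\eta$ in a stopping set. Let $\nu$ be a Poisson process with the same intensity measure. Otto \cite[Theorem 3.2]{O25} bounds $\dtv(\xi,\nu)$ by terms that count pairs of selected tuples with overlapping stopping sets. There are two kinds of pairs, those within $\eta$ and those between two independent copies of $\eta$.

Our first aim is a two-sided version of this theorem. We keep a count $U$ of pairs of the second kind. Pairs of the first kind form a graph on the $N$ selected tuples, with degrees $n_\x$, and we replace their expected number by the smaller quantity
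\[
\Theta:=\E\sum_\x\Big(\frac1{N-n_\x}-\frac1N\Big).
\]
Theorem \ref{main} shows that, up to constants depending only on a bound for $\E N$,
\[
\dtv(\xi,\nu)+U\ \asymp\ \Theta+U\ \asymp\ |\P(N=0)-e^{-\E N}|+U .
\]
If the marks record the configuration in the stopping set, then $\dtv(\xi,\nu)\asymp\Theta+U$. So for each selection rule and each choice of stopping sets, $\Theta+U$ is the best order of a bound that is valid for all marks.

Our second aim is to find the rates for large cells in the Poisson-Voronoi and Poisson-Delaunay mosaics of intensity $\gamma\to\infty$. Theorems 4.1 and 5.1 of \cite{O25} give polynomial upper bounds with non-explicit exponents, under assumptions on the limit shape of large cells. We show for every size functional that the error is $\gamma^{-\theta+o(1)}$, where $\theta\in[0,1)$ solves an extremal problem for two cells, and we characterize the case $\theta=0$. The same rate holds for the distribution function of the largest size. For the Voronoi volume, $\theta$ is given by an ordinary differential equation, and $\theta\approx0.428$ in the plane. For the Delaunay volume the error is of exact order
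\[
\gamma^{-\theta}(\log\gamma)^{\theta(d-1)(d-2)/4-d/2},\qquad \theta=\Big(1+\frac1d\Big)\Big(1-\frac1{d^2}\Big)^{(d-1)/2}-1 .
\]
In the other cases we do not determine the factor $\gamma^{o(1)}$.

Upper bounds for Poisson process approximation go back to \cite{AGG,BB}. U-statistics are treated in \cite{DST}. In \cite{BSY} the theorem of \cite{O25} is extended to general stopping sets and marks and to the Kantorovich-Rubinstein distance. We use the Palm coupling of \cite{O25}, together with the observation from \cite{O23} that an overlap is harmless unless it contains a Poisson point. Lower bounds for sums of positively or negatively related indicators can be found in \cite[Chapter 3]{BHJ}. For stationary sequences, the qualitative link between the law of the maximum and the clustering of exceedances is classical \cite{Le}. Our upper bound compares configurations with $n$ and $n-1$ points, in the spirit of the convergence criterion in \cite{PS22}. Extremes of random mosaics are studied in \cite{CC,Ch,PS21,CO,CEE}, and the one-cell versions of our extremal problems are those of Kendall's problem \cite{HS05,HS07}.

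Section 2 contains notation and a resampling lemma. The general theorem is stated and proved in Section 3. Sections 4 and 5 deal with the Voronoi and the Delaunay mosaic.

\section{Preliminaries}
\subsection{Poisson processes and total variation}
Let $\X$ be a locally compact second countable Hausdorff space and $\mathbf N$ the space of simple locally finite counting measures on $\X$, which we identify with their supports. We write $\mu_S$ for the restriction of $\mu$ to $S$, $\mu^{(k)}$ for its $k$th factorial measure and $\delta_\y:=\delta_{y_1}+\dots+\delta_{y_k}$. Let $\eta,\tilde\eta,\hat\eta$ be independent Poisson processes with the same locally finite diffuse intensity measure $\lambda$. The Mecke equation \cite[Chapter 4]{LP} states that for measurable $f\ge0$,
\[
\E\int f(\y,\eta)\,\eta^{(k)}(\mathrm d\y)=\int\E f(\y,\eta+\delta_\y)\,\lambda^k(\mathrm d\y).
\]

Let $\dtv(\xi,\nu):=\sup_A|\P(\xi\in A)-\P(\nu\in A)|$, and let $\|\cdot\|$ be the total variation norm of a signed measure. We use two facts from Stein's method. First, let $\xi$ have finite intensity measure $M$, let $\nu$ be a Poisson process with intensity measure $M$, and couple the reduced Palm versions $\xi^{w!}$ with $\xi$. Then \cite[Theorem 2.6]{BB}
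\begin{align}
\dtv(\xi,\nu)\le\int\E\|\xi-\xi^{w!}\|\,M(\mathrm dw).\label{bb}
\end{align}
Second, for $L>0$ and $A\subset\N_0$ there is a function $f$ with \cite[Lemma 1.1.1]{BHJ}
\begin{align}
Lf(n+1)-nf(n)=\one_A(n)-\mathrm{Po}_L(A),\qquad |f|\le1,\label{stein}
\end{align}
where $\mathrm{Po}_L$ is the Poisson distribution with mean $L$.

We write $a\asymp b$ if $a/b$ stays between two positive constants. The letter $C$ denotes positive constants whose value may change. Lebesgue measure is $\lambda_d$, the closed ball of radius $r$ around $z$ is $B_r(z)$, and $\kappa_d:=\lambda_d(B_1(o))$.

\subsection{Stopping sets and resampling}
Fix $m\in\N$ and a Borel space $\Y$. Let $g:\X^m\times\mathbf N\to\{0,1\}$ and $z:\X^m\times\mathbf N\to\Y$ be measurable and symmetric in the first $m$ arguments. Let $I(\mu)$ be the set of $m$-point subsets $\x$ of $\mu$ with $g(\x,\mu)=1$.

\begin{definition}\label{defstab}
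We call $(g,z)$ \emph{stabilizing with stopping sets} $S(\x,\mu)\subset\X$, $\x\in I(\mu)$, if the map $(y,\x,\mu)\mapsto\one\{y\in S(\x,\mu)\}$ is measurable, $\mu(S(\x,\mu))<\infty$, and every $\chi\in\mathbf N$ that agrees with $\mu$ on $S(\x,\mu)$ satisfies
\[
\x\in I(\chi),\qquad z(\x,\chi)=z(\x,\mu),\qquad S(\x,\chi)=S(\x,\mu).
\]
\end{definition}

The balls given by a stabilization radius in the sense of \cite[Definition 3.1]{O25} are an example, once tuples with infinite radius, which almost surely do not occur, are discarded. The definition forces $\x\subset S(\x,\mu)$. We call $\pat(\x,\mu):=(\x,\mu_{S(\x,\mu)})$ the \emph{pattern} of $\x$. It determines both $S(\x,\mu)$ and $z(\x,\mu)$, and $(g,\pat)$ is again stabilizing. Thus $\pat$ is the finest mark that the stopping sets allow.

For $\x\in I(\eta)$ and $S=S(\x,\eta)$ put
\[
\eta^\x:=\tilde\eta_S+\eta_{S^c},\qquad \tilde\eta^\x:=\hat\eta_S+\tilde\eta_{S^c}.
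\]
The next lemma is a form of the strong Markov property; compare \cite{Zu} and \cite[Lemma 2.3]{O25}.

\begin{lemma}\label{markov}
For measurable $f\ge0$,
\[
\E\sum_{\x\in I(\eta)}f(\pat(\x,\eta),\eta^\x,\tilde\eta^\x)=\E\sum_{\x\in I(\eta)}f(\pat(\x,\eta),\tilde\eta,\hat\eta).
\]
\end{lemma}

\begin{proof}
Patterns are the pairs $(\x,\varphi)$ with $\varphi$ finite, $\x\in I(\varphi)$ and $\varphi\subset S(\x,\varphi)$. Such a pair is the pattern of a tuple selected in $\eta$ if and only if $\eta_{S(\x,\varphi)}=\varphi$. By the Mecke equation the left-hand side equals
\[
\sum_{k\ge m}\frac1{k!}\int\sum_\x\E\big[\one\{\eta(S)=0\}f((\x,\delta_\y),\tilde\eta_S+\eta_{S^c},\hat\eta_S+\tilde\eta_{S^c})\big]\,\lambda^k(\mathrm d\y).
\]
Here $\x$ runs over the tuples for which $(\x,\delta_\y)$ is a pattern, and $S=S(\x,\delta_\y)$ is deterministic. The last two arguments of $f$ are independent of $\eta_S$ and have the joint law of $(\tilde\eta,\hat\eta)$. Replace them by $(\tilde\eta,\hat\eta)$ and apply the Mecke equation backwards.
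\end{proof}

\section{Two-sided bounds for Poisson process approximation}
Let $(g,z)$ be stabilizing and let $\xi$ be given by \eqref{xi}. Put $M:=\E\xi$, $N:=\xi(\Y)$ and $L:=\E N$, and assume $0<L<\infty$. Join distinct $\x,\y\in I(\eta)$ by an edge if
\[
(\eta+\tilde\eta)\big(S(\x,\eta)\cap S(\y,\eta)\big)>0.
\]
Call this graph $\mathcal G(\eta,\tilde\eta)$ and let $n_\x$ be the degree of $\x$. Define
\begin{gather*}
p:=\P(\mathcal G(\eta,\tilde\eta)\text{ has an edge}),\qquad
\Delta:=\E\sum_{\x\in I(\eta)}n_\x,\qquad
\Theta:=\E\sum_{\x\in I(\eta)}\Big(\frac1{N-n_\x}-\frac1N\Big),\\
U:=\E\sum_{\x\in I(\eta)}\sum_{\y\in I(\tilde\eta)}\one\big\{(\eta+\tilde\eta)\big(S(\x,\eta)\cap S(\y,\tilde\eta)\big)>0\big\}.
\end{gather*}
Let $\nu$ be a Poisson process with intensity measure $M$, and put
\[
D:=\dtv(\xi,\nu),\qquad D_0:=\P(N=0)-e^{-L}.
\]

\begin{theorem}\label{main}
In this setting the following hold.
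\begin{enumerate}
\item[(a)] $D\le\min\big\{\Delta+U,\ 25(1+L)^3(\Theta+U)\big\}$.
\item[(b)] $\Theta\le(1+L)D+U/2$ and $\Theta\le e^L(D_0+U/2)$.
\item[(c)] If $z=\pat$, then $\Theta+U\le4(1+L)^2D$.
\item[(d)] $\dfrac{p}{(L+1)(L+2)}\le\Theta\le\dfrac\Delta2$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) show that a single void probability controls the whole process.

\begin{corollary}\label{cor}
We have $|D_0|\le D\le25(1+L)^3e^L(D_0+3U/2)$. Along any sequence of processes with bounded $L$ and $U\to0$, the conditions $D\to0$, $D_0\to0$ and $\Theta\to0$ are equivalent. If $L$ is bounded and $U=o(\Theta)$, then eventually $D\asymp D_0\asymp\Theta$.
\end{corollary}

The bound $\Delta+U$ is what the argument of \cite{O25} gives with the notion of overlap from \cite{O23}; the other assertions are the new ones. In the setting of \cite[Theorem 3.2]{O25}, splitting according to the stabilization radii as is done there yields $U\le T_1+T_2$ and $\Delta\le T_3+T_4+2^mT_5$, where $T_1,\dots,T_5$ are the terms of that theorem. The factor $2^m$ accounts for the choice of common points. For a Poisson process with another intensity measure $M'$, one adds $\|M-M'\|$ in (a).

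\begin{example}
Let $m=1$ and $z(x,\mu)=x$.

(a) Let $A_1,A_2,A_3$ be disjoint compact intervals of $\lambda$-measure $1$, $K$ and $K^{-2}$. Select all points $x\in A_1$, with $S=\{x\}$. Select the points $x\in A_2$ if $\eta(A_3)>0$, with $S=\{x\}\cup A_3$. Then $\Theta\le K^{-1}$ and $U\le K^{-2}$, so $D=O(K^{-1})$ as $K\to\infty$. On the other hand $\Var N-L\to1$, and Lemmas \ref{markov} and \ref{far} give $\Var N-L=\Delta-U$. So $\Delta$ does not tend to zero for any choice of stopping sets.

(b) The term $U$ cannot be dropped from Theorem \ref{main}(b). If all points of $A_1$ are selected with $S=A_1$, then $D=0$ and $\Theta>0$.
\end{example}

The proof rests on three lemmas. The first says that the non-neighbours of a selected tuple are almost an independent copy of all selected tuples. The second is an inequality for finite graphs, which leads to (d). The third turns an approximate recursion in the number of points into a bound on $D$. Let $F_\x$ be the set of the $N-1-n_\x$ vertices other than $\x$ that are not adjacent to $\x$.

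\begin{lemma}\label{far}
Every $\y\in F_\x$ belongs to $I(\eta^\x)$ and has the same mark there. Every edge within $F_\x$ is an edge of $\mathcal G(\eta^\x,\tilde\eta^\x)$. Moreover,
\[
\E\sum_{\x\in I(\eta)}\#\big(I(\eta^\x)\setminus F_\x\big)=U.
\]
\end{lemma}

\begin{proof}
Let $S=S(\x,\eta)$. If $\y\in F_\x$, neither $\eta$ nor $\tilde\eta$ has a point in $S\cap S(\y,\eta)$. Hence $\eta^\x$ and $\eta$ agree on $S(\y,\eta)$, so $\y$ remains selected and keeps its mark and its stopping set. A point responsible for an edge within $F_\x$ lies outside $S$, so it belongs to $\eta^\x+\tilde\eta^\x$.

Conversely, let $\y\in I(\eta^\x)$ and $T=S(\y,\eta^\x)$. If $(\eta+\eta^\x)(S\cap T)=0$, then $\y\ne\x$ and $\eta$ agrees with $\eta^\x$ on $T$, so $\y\in F_\x$. Thus $I(\eta^\x)\setminus F_\x$ consists exactly of the $\y\in I(\eta^\x)$ with $(\eta+\eta^\x)(S\cap T)>0$. Their number is a function of $\pat(\x,\eta)$ and $\eta^\x$, and Lemma \ref{markov} gives the formula.
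\end{proof}

\begin{lemma}\label{graph}
Consider a graph with $N$ vertices, degrees $n_x$ and at least one edge. Let $r$ be the number of vertices whose non-neighbours span an edge. Then
\[
\sum_x\Big(\frac1{N-n_x}-\frac1N\Big)\ge\frac1{(r+1)(r+2)}.
\]
\end{lemma}

\begin{proof}
Let $J_x$ be the set of vertices not adjacent to $x$, including $x$. The term of $x$ is $1/\#J_x-1/(\#J_x+n_x)$, which decreases in $\#J_x$ and increases in $n_x$. Call $x$ \emph{good} if $J_x$ spans no edge. If $x$ is good and $y\in J_x$, then $J_x\subset J_y$. So non-adjacent good vertices have the same set $J_x$, and non-adjacency is an equivalence relation on the good vertices.

Suppose there are at least two classes, and let the smallest have $j$ elements. Each of these has $\#J_x\le j+r$ and $n_x\ge j$. Together they contribute at least
\[
\frac{j^2}{(j+r)(2j+r)}\ge\frac1{(1+r)(2+r)}.
\]
Otherwise some non-isolated vertex $y$ is adjacent to all good vertices. Indeed, if $x$ is good, take $y\notin J_x$, which exists because the graph has an edge. If no vertex is good, take an endpoint of any edge. Then $1\le\#J_y\le r$, and $y$ contributes at least $1/(r(r+1))$.
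\end{proof}

Let $P_n$ be the symmetric measure on $\Y^n$, of mass $\pi_n:=\P(N=n)$, that describes the points of $\xi$ in uniformly random order on the event $\{N=n\}$.

\begin{lemma}\label{rec}
With $r_n:=\|P_n-n^{-1}M\otimes P_{n-1}\|$ we have $D\le5(1+L)\sum_{n\ge1}r_n$.
\end{lemma}

\begin{proof}
Put $\bar M:=M/L$ and $e_n:=\|P_n-\pi_n\bar M^n\|$, so that $e_0=0$ and $\sum e_n\le2$. Since $|\pi_n-L\pi_{n-1}/n|\le r_n$, the triangle inequality gives
\begin{align}
e_n\le2r_n+(L/n)e_{n-1}.\label{en}
\end{align}
Let $P_n^{(j)}$ be the marginal of $P_n$ on $j$ coordinates. Integrating out the first coordinate gives $\|P_n^{(n-1)}-(L/n)P_{n-1}\|\le r_n$, and hence $\|P_n-\bar M\otimes P_n^{(n-1)}\|\le2r_n$. By projection and symmetry, $\|P_n^{(j)}-\bar M\otimes P_n^{(j-1)}\|\le2r_n$ for $1\le j\le n$. Summing over $j$ yields $e_n\le2nr_n$.

We use this for $n<2L$ and \eqref{en} for $n\ge2L$. In both cases $e_n\le(2+4L)r_n+e_{n-1}/2$, so $\sum e_n\le(4+8L)\sum r_n$. Thus $\xi$ is within distance $(2+4L)\sum r_n$ of a process of $N$ independent points with law $\bar M$.

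It remains to compare the numbers of points. The function in \eqref{stein} satisfies $n|f(n)|\le1+L$, so
\[
|\P(N\in A)-\mathrm{Po}_L(A)|=\Big|\sum_{n\ge1}nf(n)\Big(\frac Ln\pi_{n-1}-\pi_n\Big)\Big|\le(1+L)\sum_{n\ge1}r_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Part (d).} The term of $\x$ in $\Theta$ is $n_\x/(N(N-n_\x))\le n_\x/2$. For the lower bound let $r$ be the number of $\x$ for which $F_\x$ spans an edge. For such $\x$ the graph $\mathcal G(\eta^\x,\tilde\eta^\x)$ has an edge by Lemma \ref{far}. Hence $\E r\le Lp$ by Lemma \ref{markov}. If $p>0$, the conditional mean of $r$, given that $\mathcal G(\eta,\tilde\eta)$ has an edge, is therefore at most $L$. Now apply Lemma \ref{graph} and Jensen's inequality.

\emph{Part (a).} By Lemma \ref{markov}, the process \eqref{xi} built from $\eta^\x$ and the process $\xi-\delta_{z(\x,\eta)}$ provide a coupling as in \eqref{bb}. By Lemma \ref{far} they differ by at most $n_\x+\#(I(\eta^\x)\setminus F_\x)$ points. This gives $D\le\Delta+U$.

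For the second bound, associate with $\x$ the vector formed by $z(\x,\eta)$ followed by the marks of $F_\x$ in uniformly random order. Give it the weight $1/(N-n_\x)$, the reciprocal of its length. Summing over $\x$ and taking expectations defines measures $Q_n$ on $\Y^n$, $n\ge1$. On the event that there is no edge, the contributions to $Q_n$ and $P_n$ coincide. Therefore
\[
\sum_{n\ge1}\|Q_n-P_n\|\le\E\Big[\one\{\text{there is an edge}\}\Big(1+\sum_\x\frac1{N-n_\x}\Big)\Big]=2p+\Theta.
\]
By Lemma \ref{markov}, the same construction with $I(\eta^\x)$ in place of $F_\x$ produces the measures $n^{-1}M\otimes P_{n-1}$. All weights are at most $1$, and the expected number of $\x$ with $I(\eta^\x)\ne F_\x$ is at most $U$. Using (d), we obtain
\[
\sum_{n\ge1}r_n\le2p+\Theta+2U\le5(1+L)^2(\Theta+U),
\]
and Lemma \ref{rec} applies.

\emph{Part (b).} Let $f$ be bounded with $|f(n+1)-f(n)|\le b$ for all $n\in\N_0$. By Lemmas \ref{markov} and \ref{far},
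\begin{align}
\E\sum_\x\big(f(N-1-n_\x)-f(N-1)\big)\le\E\big[Lf(N)-Nf(N-1)\big]+bU.\label{test}
\end{align}
For $f(n)=1/(n+1)$ the left-hand side is $\Theta$ and $b=1/2$. The function $L/(n+1)-\one\{n\ge1\}$ has mean zero under $\mathrm{Po}_L$ and oscillation at most $1+L$. This proves the first inequality.

For $f(n)=\int_0^1e^{L(1-s)}s^n\,\mathrm ds$ the left-hand side of \eqref{test} is at least $\Theta$, and we may take $b=e^L/2$. Integration by parts gives $Lf(n)-nf(n-1)=e^L\one\{n=0\}-1$. This proves the second inequality.

\emph{Part (c).} Say that patterns $(\x,\varphi)$ and $(\y,\psi)$ \emph{clash} if $\varphi$ and $\psi$ differ on $S(\x,\varphi)\cap S(\y,\psi)$. Two points of $\xi$ never clash. Since $\eta$ and $\tilde\eta$ have almost surely no common point, the set of clashing pairs has $M^2$-measure $U$. Hence $\nu$ contains a clashing pair with probability at least $\P(\nu(\Y)\ge2)\,U/L^2$. The Cauchy-Schwarz inequality, applied to $\nu(\Y)(\nu(\Y)-1)$, gives $\P(\nu(\Y)\ge2)\ge L^2/(L^2+4L+2)$. So $U\le2(1+L)^2D$, and (b) completes the proof.
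\end{proof}

\section{Exact rates for the Poisson-Voronoi mosaic}
Let $d\ge2$ and let $\mathcal K_o^d$ be the space of convex bodies in $\R^d$ with the origin $o$ in their interior. As in \cite{O25}, a \emph{size functional} is a continuous map $\Sigma:\mathcal K_o^d\to[0,\infty)$ that is increasing, homogeneous of degree $k>0$ and not identically zero. The size of the Voronoi cell $C(x,\mu)$ is $\Sigma(C(x,\mu)-x)$.

Fix $c>0$ and a compact set $W\subset\R^d$ with interior points. For the mosaic of a stationary Poisson process of intensity $\gamma>c$, let $v_{c,\gamma}$ be the threshold at which the nuclei of cells of size greater than $v_{c,\gamma}$ have intensity $c$; see \cite[Section 4]{O25}. Let $\xi$ be the process of these nuclei in $W$. Then $\nu$ is a Poisson process of intensity $c$ on $W$, and
\[
D_0=\P(\text{all cells with nucleus in $W$ have size at most }v_{c,\gamma})-e^{-c\lambda_d(W)}.
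\]

For a compact convex set $K\ni o$ with support function $h_K$, the open \emph{flower} is
\[
G(K):=\bigcup_{z\in K}\operatorname{int}B_{|z|}(z)=\{ru:\ u\in\mathbb S^{d-1},\ 0<r<2h_K(u)\}.
\]
We have $x+K\subset C(x,\mu)$ if and only if $\mu(x+G(K))=0$. With all bodies ranging over $\mathcal K_o^d$, define
\begin{align*}
a_1&:=\inf\{\lambda_d(G(K)):\ \Sigma(K)>1\},\\
a_2&:=\inf\big\{\lambda_d\big(G(K_1)\cup(y+G(K_2))\big):\ \Sigma(K_1),\Sigma(K_2)>1,\ y\ne o,\ y\notin G(K_1),\ -y\notin G(K_2)\big\}.
\end{align*}
Let $r_o(K):=\max_{z\in K}|z|$. The flower contains an open ball of radius $r_o(K)$, and $\Sigma(K)\le\Sigma(B_1(o))r_o(K)^k$. Hence $a_1>0$ and minimizing sequences of bodies are bounded. An \emph{extremal body} is a Hausdorff limit of a minimizing sequence for $a_1$. It may be flat or have $o$ on its boundary, but it differs from $\{o\}$.

\begin{theorem}\label{vor}
Let $\Sigma$ be any size functional and $\theta:=a_2/a_1-1$.
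\begin{enumerate}
\item[(a)] We have $0\le\theta<1$. As $\gamma\to\infty$,
\[
D\asymp D_0\qquad\text{and}\qquad D=\gamma^{-\theta+o(1)}.
\]
\item[(b)] We have $\theta=0$ if and only if there are a unit vector $u$ and a compact convex set $A$ in a hyperplane orthogonal to $u$ such that $\conv(\{o\}\cup A)$ and its reflection in $u^\perp$ are both extremal.
\item[(c)] If $\Sigma$ is the volume, then $\theta=(1-q^2)^{1-d}-1$. Here $q$ is the smallest number in $(0,1)$ for which, with $\psi_q:=\pi/2+\arctan q$, the problem
\begin{align}
(1+w^2+w')(1+w\cot\psi)^{d-2}=2(1-q^2)^{d-1},\qquad w(0+)=0,\quad w(\psi_q)=q,\label{ode}
\end{align}
has a solution $w\in C^1(0,\psi_q]$ with $1+w\cot\psi>0$.
\end{enumerate}
\end{theorem}

\begin{example}
(a) Under the hypotheses of \cite[Theorem 4.1]{O25}, all extremal bodies have $o$ in their interior, so $\theta>0$.

(b) For $\Sigma=r_o$ the extremal bodies are segments with endpoint $o$, so $\theta=0$. This agrees with the clustering found in \cite{CEE}.

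(c) For the area in the plane, \eqref{ode} gives $w(\psi)=\omega\tanh(\omega\psi)$ with $\omega=\sqrt{1-2q^2}$. Thus $\theta=q^2/(1-q^2)$, where $q$ is the smallest positive root of $q=\omega\tanh(\omega\psi_q)$. Numerically, $q\approx0.547$ and $\theta\approx0.428$.
\end{example}

We first settle the geometric assertions.

\begin{lemma}\label{vorgeo}
We have $a_1\le a_2<2a_1$, and Theorem \ref{vor}(b) holds.
\end{lemma}

\begin{proof}
Clearly $a_1\le a_2$. The indicator of $y+G(K)$ depends continuously on $(y,K)$ in $L^1$. Let $K_1,K_2$ be extremal, $|u|=1$ and
\begin{align}
a\ge\max\{h_{K_1}(u),h_{K_2}(-u)\},\qquad y:=2au.\label{sep}
\end{align}
Approximating $K_1,K_2$ by minimizing sequences and increasing $a$ slightly, we get
\begin{align}
a_2\le\lambda_d\big(G(K_1)\cup(y+G(K_2))\big).\label{a2ext}
\end{align}

To prove $a_2<2a_1$, take $K_1=K_2=K$ and $R:=r_o(K)$. We need $y$ as in \eqref{sep} such that the open sets $G(K)$ and $y+G(K)$ meet. If $K$ has two points of norm $R$, then $G(K)$ has diameter greater than $2R$, and any $y\in G(K)-G(K)$ with $|y|>2R$ works. If it has only one, take $u$ orthogonal to that point. Then \eqref{sep} holds with some $a<R$, and the flowers meet because $G(K)$ contains an open ball of radius $R$.

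Suppose that $K_1=\conv(\{o\}\cup A)$, with $A\subset H:=\{\langle\cdot,u\rangle=a\}$ and $a\ge0$, and its reflection $K_2$ are extremal. Then $G(K_1)$ and $2au+G(K_2)$ both equal $\bigcup_{z\in A}\operatorname{int}B_{|z|}(z)$. So $a_2=a_1$ by \eqref{a2ext}.

Conversely, let $a_2=a_1$. A limit of a minimizing sequence gives extremal $K_1,K_2$ and $u,a,y$ as in \eqref{sep} such that $G(K_1)$ and $y+G(K_2)$ agree up to a null set. They then have the same closure $F$. Let $H$ be as above. If $a=0$, then $K_1=K_2\subset H$ and we take $A=K_1$.

Let $a>0$. If $z\in K_1\cap H$, then $B_{|z-y|}(z)=B_{|z|}(z)\subset F$. This gives $h_{K_2}\ge\langle z-y,\cdot\rangle$, that is, $z\in y+K_2$. By symmetry $A:=K_1\cap H=(y+K_2)\cap H$. A compact convex set is the closed convex hull of its exposed points. Again by symmetry, it therefore suffices to show that each exposed point $z\ne o$ of $K_1$ lies in $H$.

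Let the unit vector $v$ expose $z$. Then $h_{K_1}$ is positive and differentiable at $v$, so $\partial F$ has a tangent hyperplane at $x:=2h_{K_1}(v)v\ne o$. The ball $B:=B_{|z|}(z)\subset F$ has $x$ on its boundary. If $x=y$, then $z\in H$. Otherwise $x$ also lies on the boundary of a non-degenerate ball $B':=B_{|z'-y|}(z')\subset F$ with $z'\in y+K_2$. Both balls touch $\partial F$ at $x$ from the inside, so they are nested. If they were different, $o$ would be interior to $B'$ or $y$ would be interior to $B$. Both are excluded by \eqref{sep}. Hence $B=B'$ and $z\in H$.
\end{proof}

\begin{lemma}\label{vorvol}
Theorem \ref{vor}(c) holds.
\end{lemma}

\begin{proof}
\emph{Reduction to one body of revolution.} We have $\operatorname{int}(2K)\setminus\{o\}\subset G(K)$, with equality for centred balls, so $a_1=2^d$. Fix a unit vector $e$ and put
\[
J(K):=\lambda_d\big(G(K)\cap\{\langle\cdot,e\rangle<h_K(e)\}\big),\qquad\varrho:=\inf_{K\in\mathcal K_o^d}J(K)/\lambda_d(K).
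\]
Cutting a union of two flowers along the bisector of $o$ and $y$ shows $a_2\ge2\varrho$. Now reflect $K$ and its flower in the hyperplane $\langle\cdot,e\rangle=h_K(e)$. For $z\in K$, the part of $B_{|z|}(z)$ beyond the hyperplane lies in the reflected ball. So the union of the two flowers has volume $2J(K)$. Hence $a_2=2\varrho$ and $2J(K)\ge\lambda_d(G(K))$. By Lemma \ref{vorgeo}, $\alpha:=2^d/\varrho>1$.

For a unit vector $v\perp e$, rotate the intersection of $K$ with the half-plane $\R e+\R_+v$ about $\R e$ (for $d=2$, reflect it), and let $K^v$ be the convex hull of the result. On that half-plane $h_{K^v}\le h_K$. By cylindrical coordinates, the average over $v$ of $J(K^v)$ is at most $J(K)$, and that of $\lambda_d(K^v)$ is at least $\lambda_d(K)$. So we may restrict the infimum to bodies of revolution of volume $1$. By Blaschke's selection theorem it is attained at a body of revolution $K\ni o$. If $h_K(e)=0$, then $J(K)\ge\lambda_d(2K)$, contradicting $\alpha>1$. We rescale so that $h:=h_K$ satisfies $h(e)=1$.

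\emph{First variation.} Let $Z:=\{u\in\mathbb S^{d-1}:2h(u)\langle u,e\rangle>1\}$. With $\mathrm du$ denoting spherical Lebesgue measure,
\begin{align}
d\,J(K)=\int_Z\langle u,e\rangle^{-d}\,\mathrm du+2^d\int_{Z^c}h^d\,\mathrm du.\label{J}
\end{align}
Let $S_K$ be the surface area measure of $K$. For continuous $f$, Aleksandrov's lemma \cite[Section 7.5]{Sch} says that $K_\eps:=\bigcap_u\{\langle\cdot,u\rangle\le h(u)+\eps f(u)\}$ has volume $\lambda_d(K)+\eps\int f\,\mathrm dS_K+o(\eps)$. Suppose that $f(e)=0$ and $h+\eps f\ge0$ for small $\eps>0$. Then $d\,J(K_\eps)$ is at most the right-hand side of \eqref{J} with $h+\eps f$ in place of $h$ and the same $Z$. Minimality gives $\int f\,\mathrm dS_K\le\alpha\int_{Z^c}fh^{d-1}\,\mathrm du$. We apply this to $f\ge0$, and to $f\le0$ supported in $\{h>0\}$. It follows that
\begin{align}
S_K(\mathrm du)=\alpha h^{d-1}\one_{Z^c}\,\mathrm du\qquad\text{on }\mathbb S^{d-1}\setminus\{e\}.\label{EL}
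\end{align}

Describe $h$ and $Z$ by the angle $\psi\in[0,\pi]$ between $u$ and $-e$, and put $\psi_0:=\inf Z\in(\pi/2,\pi)$. By \eqref{EL} the meridian of $K$ has no segment with normal angle in $(0,\pi)$, so $h\in C^1(0,\pi)$. The boundary point with normal angle $\psi$ has height $P$ and distance $r$ from the axis, where
\[
P=-h\cos\psi+h'\sin\psi,\qquad r=h\sin\psi+h'\cos\psi.
\]
The function $P$ is non-decreasing. On $(0,\psi_0)$, \eqref{EL} reads
\begin{align}
r^{d-2}(h+h'')=\alpha h^{d-1}\sin^{d-2}\psi\label{EL2}
\end{align}
in the sense of measures, so $h$ is $C^2$ there wherever $r>0$. Projecting the boundary to $e^\perp$ gives
\[
r(\psi)^{d-1}=\alpha(d-1)\int_0^\psi h(s)^{d-1}\sin^{d-2}s\,\cos s\,\mathrm ds,\qquad\psi<\pi/2.
\]
Also $(h/\cos\psi)'=r/\cos^2\psi\ge0$, so $r\le\alpha^{1/(d-1)}h/\cos\psi$ on $(0,\pi/2)$. If $h(0)=0$, Gronwall's lemma would give $h=0$ on $[0,\pi/2]$, which is impossible. So $o$ is interior to $K$.

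Put $w:=h'/h$. By \eqref{EL2} it solves the differential equation in \eqref{ode} with right-hand side $\alpha$. As $\psi\downarrow0$,
\[
1+w\cot\psi=\frac{r}{h\sin\psi}\to\alpha^{1/(d-1)}>1.
\]
Hence $w(0+)=0$ and $w>0$ near $0$. At a first zero of $w$ we would have $w'=\alpha-1>0$, which is impossible. So $w>0$ on $(0,\psi_0]$.

\emph{The free boundary.} We have $-h(\psi_0)\cos\psi_0=1/2$, and therefore $P>1/2$ on $[\psi_0,\pi)$. An angle $\psi\in(\pi/2,\pi)$ belongs to $Z$ if and only if
\[
\frac{h+\frac12\cos\psi}{\sin\psi}>\frac12|\tan\psi|.
\]
The two sides agree at $\psi_0$. The right one decreases, and the left one has derivative $(P-\frac12)/\sin^2\psi$. Hence $Z=(\psi_0,\pi]$. By \eqref{EL} the boundary point is constant on $[\psi_0,\pi)$, so $P(\psi_0)=1$. With $q:=-\cot\psi_0$, that is, $\psi_0=\psi_q$, this means $w(\psi_0)=q$.

In the hyperplane $\langle\cdot,e\rangle=1$, the body $K$ has a face of radius $s:=r(\psi_0)=(1-q^2)/(2q)$, and the cone over $Z$ has a section of radius $1/q$. From \eqref{J}, \eqref{EL} and $d\lambda_d(K)=\int h\,\mathrm dS_K$ we get
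\begin{align}
d\,J(K)=\kappa_{d-1}q^{1-d}+2^d\int_{Z^c}h^d\,\mathrm du,\qquad d\,\lambda_d(K)=\kappa_{d-1}s^{d-1}+\alpha\int_{Z^c}h^d\,\mathrm du.\label{JV}
\end{align}
Since $J(K)=\varrho\lambda_d(K)$ and $\varrho\alpha=2^d$, it follows that $q^{1-d}=\varrho s^{d-1}$. So $s>0$, whence $q<1$ and $r>0$ on $(0,\psi_0]$. Moreover $\varrho=(2/(1-q^2))^{d-1}$ and $\alpha=2(1-q^2)^{d-1}$. Thus \eqref{ode} holds, and $1+\theta=2/\alpha=(1-q^2)^{1-d}$.

Finally, take any solution $(q,w)$ of \eqref{ode}. Define $h$ on $[0,\psi_q]$ by $h'/h=w$ and $-h(\psi_q)\cos\psi_q=1/2$. Continue it by $-\cos\psi+s\sin\psi$, where $s=(1-q^2)/(2q)$. This is the support function of a body of revolution in $\mathcal K_o^d$. For this body, with $Z=(\psi_q,\pi]$ and $\alpha=2(1-q^2)^{d-1}$, the second formula in \eqref{JV} holds and the first holds with $\le$. Hence $\varrho\le(2/(1-q^2))^{d-1}$, so the value of $q$ found above is the smallest.
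\end{proof}

\begin{proof}[Proof of Theorem \ref{vor}]
It remains to prove the asymptotics in (a). Dilate space by $v_{c,\gamma}^{-1/k}$. The threshold becomes $1$, the intensity becomes $t:=\gamma v_{c,\gamma}^{d/k}$, and $W$ becomes a set $W_t$ of volume $\lambda_d(W)\gamma/t$. Let $\beta(t)$ be the intensity of cells of size greater than $1$, so that $\beta(t)/t=c/\gamma$. By scaling, $\beta(t)/t$ is non-increasing in $t$, and it is positive. Hence $t\to\infty$.

We select the nuclei $x\in W_t$ of bounded cells of size greater than $1$. The stopping set is the closure of $x+G(C(x,\mu)-x)$. It contains the Voronoi neighbours of $x$, and points outside it do not affect the cell. So Definition \ref{defstab} is satisfied.

We use two facts. First, the cell $K$ of $o$ in $\eta+\delta_o$ satisfies
\begin{align}
\P(r_o(K)>r)\le Ce^{-tr^d/C},\label{tail}
\end{align}
because on this event one of a bounded number of fixed balls of radius $r/2$ is empty. Adding a further point only shrinks the cell. Second, for $R,\eps>0$ there is a finite family $\mathcal A$ of Borel sets such that each flower $G(K)$ with $r_o(K)\le R$ contains a member of $\mathcal A$ of volume at least $\lambda_d(G(K))-\eps$. This holds because the support functions concerned are uniformly bounded and uniformly Lipschitz.

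\emph{The intensity.} If $\Sigma(K)>1$, then $\beta(t)\ge te^{-t\lambda_d(G(K))}$. Conversely, if the cell of $o$ has size greater than $1$ and $r_o\le R$, some member of $\mathcal A$ of volume at least $a_1-\eps$ is empty. Together with \eqref{tail} for large $R$, this gives $\beta(t)=e^{-(a_1+o(1))t}$. Since $L=\lambda_d(W_t)\beta(t)$ is constant,
\begin{align}
\lambda_d(W_t)=e^{(a_1+o(1))t},\qquad\log\gamma\sim a_1t.\label{scale}
\end{align}

\emph{The estimate of $U$.} Let $K,K'$ be independent copies of the cell of $o$. By the Mecke equation,
\[
U\le\lambda_d(W_t)\,t^2\,\E\big[\one\{\Sigma(K)>1,\Sigma(K')>1\}\,\kappa_d(2r_o(K)+2r_o(K'))^d\big].
\]
By \eqref{tail}, $\E[\one\{\Sigma(K)>1\}r_o(K)^d]\le e^{-(a_1+o(1))t}$. So $U\le\gamma^{-1+o(1)}$.

\emph{The estimate of $\Delta$.} We have $\Delta\le\lambda_d(W_t)t^2\int\P(E_y)\,\mathrm dy$. Here $E_y$ is the event that the cells of $o$ and $y$ in $\eta+\delta_o+\delta_y$ have size greater than $1$ and intersecting closed flowers. On $E_y$ the larger of their two radii $r_o$ is at least $|y|/4$. By \eqref{tail}, for large fixed $R$ the case that it exceeds $R$ contributes $O(e^{-2a_1t})$ to the integral. Otherwise $|y|\le4R$, and a set $A_1\cup(y+A_2)$ with $A_1,A_2\in\mathcal A$ and volume at least $a_2-2\eps$ contains no point of $\eta$. A union bound gives $\Delta\le\lambda_d(W_t)e^{-(a_2+o(1))t}=\gamma^{-\theta+o(1)}$.

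\emph{The estimate of $p$.} Let $0<\eps<2a_1-a_2$. Choose $K_1,K_2,y$ as in the definition of $a_2$, with volume less than $a_2+\eps$. Stretching $y$ slightly, we may assume $h_{K_1}(y),h_{K_2}(-y)<|y|^2/2$. Flowers have boundaries of measure zero, so for small $\delta$ the $\delta$-neighbourhood $A$ of $G(K_1)\cup(y+G(K_2))$ has volume less than $a_2+\eps$.

With probability $(t\kappa_d\delta^d)^2e^{-t\lambda_d(A)}$, the process $\eta$ has exactly two points in $A$, namely $x_1\in B_\delta(o)$ and $x_2\in B_\delta(y)$. For small $\delta$ both sets $x_i+G(K_i)$ are then empty, so both cells have size greater than $1$. These two sets overlap in volume at least $2a_1-a_2-\eps$, so $\tilde\eta$ has a point in the overlap with probability tending to $1$. The set $W_t$ contains at least $\lambda_d(W_t)/C$ disjoint translates of $A$, and the corresponding events are independent. Since $\eps$ is arbitrary, \eqref{scale} gives $p\ge\gamma^{-\theta+o(1)}$.

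By Theorem \ref{main}(d), $\Theta=\gamma^{-\theta+o(1)}$. As $\theta<1$, we have $U=o(\Theta)$, and Corollary \ref{cor} completes the proof.
\end{proof}

\section{Exact rates for the Poisson-Delaunay mosaic}
In this section a \emph{size functional} is a continuous, translation invariant function $\Sigma$ of $d$-simplices that is homogeneous of degree $k>0$ and has a finite positive supremum $\tau$ over the simplices inscribed in the unit sphere. This includes the size functionals of \cite[Section 5]{O25}. We define $v_{c,\gamma}$, $\xi$, $D$ and $D_0$ as in Section 4, with Delaunay cells and their circumcentres in place of Voronoi cells and their nuclei.

Two distinct simplices $S_1,S_2$ with closed circumballs $B_1,B_2$ are \emph{compatible} if every vertex of one of them that is not a common vertex lies outside the circumball of the other. Almost surely any two Delaunay cells are compatible. Put
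\[
a_1:=\kappa_d\tau^{-d/k},\qquad a_2:=\inf\{\lambda_d(B_1\cup B_2):\ S_1,S_2\text{ compatible},\ \Sigma(S_1),\Sigma(S_2)>1\}.
\]
An \emph{extremal tuple} is a limit of vertex tuples of simplices inscribed in the unit sphere whose sizes tend to $\tau$. It may be degenerate.

\begin{theorem}\label{del}
Let $\Sigma$ be any size functional and $\theta:=a_2/a_1-1$.
\begin{enumerate}
\item[(a)] We have $0\le\theta<1$. As $\gamma\to\infty$, $D\asymp D_0$ and $D=\gamma^{-\theta+o(1)}$.
\item[(b)] We have $\theta=0$ if and only if two extremal tuples, possibly equal, lie in opposite closed half-spaces bounded by one hyperplane.
\item[(c)] If $\Sigma$ is the volume, then $\theta=(1+\frac1d)(1-\frac1{d^2})^{(d-1)/2}-1$ and
\[
D\asymp D_0\asymp\gamma^{-\theta}(\log\gamma)^{\theta(d-1)(d-2)/4-d/2}.
\]
\end{enumerate}
\end{theorem}

\begin{example}
(a) Under the hypotheses of \cite[Theorem 5.1]{O25}, all extremal tuples span regular simplices. These have $o$ in their interior, so $\theta>0$.

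(b) For the area in the plane the error is of order $\gamma^{1-3\sqrt3/4}/\log\gamma$. For the volume in $\R^3$ it is of order $\gamma^{-5/27}(\log\gamma)^{-38/27}$. These rates refer to the exact threshold $v_{c,\gamma}$. An approximate threshold causes an additional error in the intensity.
\end{example}

A single cell of large volume is nearly regular \cite{HS05}. We shall see that the cheapest pair of such cells looks different. It consists of two pyramids over a common regular base in the equator of one ball. Let $\tau_d$ be the volume of a regular simplex inscribed in $\mathbb S^{d-1}$. Each of the two pyramids in the unit ball has volume $b:=\tau_{d-1}/d$, and
\begin{align}
\tau_d=\Big(1+\frac1d\Big)\Big(1-\frac1{d^2}\Big)^{(d-1)/2}b.\label{taud}
\end{align}
For $\mathbf u\in(\mathbb S^{d-1})^{d+1}$ let $V(\mathbf u)$ be the volume of its convex hull. Put $j_d:=(d-1)(d+2)/4$.

\begin{lemma}\label{reg}
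For $d\ge1$ we have $V\le\tau_d$, and the set $\{V\ge(1-\eps)\tau_d\}$ has measure $\asymp\eps^{j_d}$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Gram matrix of the unit vectors $(\sqrt d\,u_i,1)/\sqrt{d+1}$. It equals the identity $\mathrm{Id}$ exactly for regular tuples, and $\det\Gamma=(V/\tau_d)^2$. Its eigenvalues $x_i$ sum to $d+1$, so
\[
-\log\det\Gamma=\sum_i(x_i-1-\log x_i)\ge0.
\]
This is comparable to $\|\Gamma-\mathrm{Id}\|^2$ when either is small. Near a regular tuple, Gram-Schmidt orthogonalization recovers $\mathbf u$, up to an orthogonal map, as a smooth function of $\Gamma$. So $\|\Gamma-\mathrm{Id}\|$ is comparable to the distance from $\mathbf u$ to the regular tuples. These form a compact submanifold of dimension $d(d-1)/2$, and hence of codimension $2j_d$.
\end{proof}

\begin{lemma}\label{cap}
Let $0\le s\le1/d$, and suppose that $u_i$ has last coordinate $(1+s)y_i-s$ with $y_i\in[0,1]$, for $i=1,\dots,d+1$. Then
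\[
V(\mathbf u)\le(1+s)\,b\,\exp\Big(-\frac1{2d}\Big(\sum_iy_i-1\Big)^2-\frac1{d^2}\sum_iy_i(1-y_i)\Big).
\]
\end{lemma}

\begin{proof}
Let $\bar u$ be the centroid and $Q:=\sum_i(u_i-\bar u)(u_i-\bar u)^\top$, so that $(d!\,V)^2=(d+1)\det Q$. Let $T$ be the sum of the first $d-1$ diagonal entries of $Q$. By Hadamard's inequality and the inequality of the means, $\det Q\le Q_{dd}(T/(d-1))^{d-1}$. For the pyramid of volume $b$ there is equality, with $Q_{dd}=d/(d+1)$ and $T=d$. Hence
\[
(V/b)^2\le\frac{(d+1)Q_{dd}}d\Big(\frac Td\Big)^{d-1}.
\]
With $\sigma_1:=\sum y_i$ and $\sigma_2:=\sum y_i^2$ we have $(d+1)Q_{dd}=(1+s)^2((d+1)\sigma_2-\sigma_1^2)$ and
\[
T\le\sum_i\big(1-((1+s)y_i-s)^2\big)\le d+1-\sigma_2+2s(\sigma_1-\sigma_2).
\]
Applying $\log x\le x-1$ to both factors gives
\begin{align*}
2d\log\frac V{(1+s)b}&\le(d+1)\sigma_2-\sigma_1^2-d+(d-1)\big(1-\sigma_2+2s(\sigma_1-\sigma_2)\big)\\
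&=-(\sigma_1-1)^2-2\big(1-s(d-1)\big)(\sigma_1-\sigma_2).
\end{align*}
Since $1-s(d-1)\ge1/d$, the claim follows.
\end{proof}

For $0\le\ell\le d$, consider the vertex tuples in $(\R^d)^{2d+2-\ell}$ of compatible pairs with $\ell$ common vertices, sizes greater than $1$, intersecting circumballs and first circumcentre in $[0,1]^d$. Let $N_\ell(a)$ be the Lebesgue measure of the set of those tuples for which $\lambda_d(B_1\cup B_2)\le a$. For every size functional, $N_\ell(a)$ vanishes for $a<a_2$. It grows at most polynomially, because all vertices are within distance $C(1+a^{1/d})$ of $o$.

\begin{lemma}\label{pairs}
If $\Sigma$ is the volume, then $a_2=\kappa_d/b$. As $\eps\to0$,
\[
N_d(a_2+\eps)\asymp\eps^{d+2+j_{d-1}},\qquad N_\ell(a_2+\eps)=O\big(\eps^{d+2+j_{d-1}+2(d-\ell)}\big).
\]
\end{lemma}

\begin{proof}
Put $A:=\kappa_d/b$ and $r_0:=b^{-1/d}$. By \eqref{taud}, $A<2a_1$. Take a compatible pair with volumes greater than $1$ and $\lambda_d(B_1\cup B_2)\le A+\eps$, where $\eps>0$ is small. The balls overlap, and neither contains the other. So their boundaries meet in a $(d-2)$-sphere $\Omega$, which spans a hyperplane $H$. This hyperplane cuts $B_1\cup B_2$ into two segments $E_i\subset B_i$, and $S_i\subset E_i$.

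Let $r_i$ be the radius of $B_i$. Let $s_ir_i$ be the signed distance of its centre from $H$, positive on the side of $E_i$. The centres are at distance $s_1r_1+s_2r_2>0$, and $r_1^2(1-s_1^2)=r_2^2(1-s_2^2)$. Put $\bar s_i:=\min\{\max\{s_i,0\},1/d\}$. By Lemma \ref{cap}, or by Lemma \ref{reg} and \eqref{taud} if $s_i>1/d$,
\begin{align}
1<\lambda_d(S_i)\le(1+\bar s_i)\,b\,r_i^d.\label{ri}
\end{align}
We claim that
\begin{align}
\lambda_d(B_1\cup B_2)>A,\qquad r_i=r_0+O(\eps),\qquad s_i=O(\eps).\label{stab}
\end{align}

Suppose first that $s_1,s_2>0$. We have $2\kappa_{d-1}/\kappa_d\ge4/\pi$ and $(1-d^{-2})^{(d-1)/2}\ge\sqrt3/2$, and the product of these bounds exceeds $1.1$. With \eqref{ri},
\[
\lambda_d(E_i)=r_i^d\Big(\frac{\kappa_d}2+\kappa_{d-1}\int_0^{s_i}(1-x^2)^{(d-1)/2}\,\mathrm dx\Big)\ge\frac{\kappa_dr_i^d}2(1+1.1\bar s_i)>\frac A2\cdot\frac{1+1.1\bar s_i}{1+\bar s_i}.
\]
Adding these inequalities gives \eqref{stab}.

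Now suppose, say, that $s_1\le0$. Then $r_2>r_1>r_0$, which gives the first two assertions. Lemma \ref{cap} with $s=0$, applied to $S_1$ rescaled to the unit sphere, shows that some vertex has $y_i=O(\eps)$. All vertices have $y_i\ge|s_1|$, so $s_1=O(\eps)$. Two balls of radius at least $r_0$ whose union has volume at most $\kappa_dr_0^d+\eps$ have centres at distance $O(\eps)$. Hence $s_2=O(\eps)$, and \eqref{stab} is proved.

\emph{Upper bounds.} By \eqref{stab} and Lemma \ref{cap} with $s=\bar s_i$, every $y$-value of $S_i$ is within $O(\eps)$ of $0$ or $1$, and exactly one is close to $1$. So $S_i$ has $d$ \emph{base vertices} within $O(\eps)$ of $\Omega$. Its \emph{apex} is at distance $r_0+O(\eps)$ from $H$ and within $O(\sqrt\eps)$ of the axis of $\Omega$. Common vertices lie in $H$, so they are base vertices.

Since $\lambda_d(S_1)>1$, the base of $S_1$ is uniformly non-degenerate. Its circumscribed $(d-2)$-sphere is therefore within $O(\eps)$ of $\Omega$. So the base has circumradius $r_0+O(\eps)$ and $(d-1)$-volume at least $d/(r_0+O(\eps))=(1-O(\eps))\tau_{d-1}r_0^{d-1}$. Parametrize bases by centre, normal direction, radius and shape. The Jacobian is bounded above and below on the relevant compact set of non-degenerate bases. By Lemma \ref{reg} in dimension $d-1$, the possible bases have measure $O(\eps^{1+j_{d-1}})$.

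Given this base, each of the two apices is confined to a set of volume $O(\eps^{(d+1)/2})$. Each of the $d-\ell$ remaining vertices of $S_2$ is confined to a set of volume $O(\eps^2)$. This gives the stated upper bounds for $N_\ell(A+\eps)$.

\emph{Lower bound.} Take a base with circumcentre in $[\frac14,\frac34]^d$, circumradius $\rho\in[(1+\eps)r_0,(1+2\eps)r_0]$ and $(d-1)$-volume at least $(1-\eps)\tau_{d-1}\rho^{d-1}$. On each side choose an apex at a height in $(\rho,(1+\eps)\rho)$, within $\sqrt\eps$ of the axis. Both simplices have volume greater than $(1-\eps)(1+\eps)^d>1$. Each circumcentre lies strictly on the side of its apex, at distance $O(\eps)$ from the base. So the pair is compatible and $\lambda_d(B_1\cup B_2)=A+O(\eps)$. These configurations have measure $\asymp\eps^{1+j_{d-1}}\eps^{d+1}$. This proves the lower bound and, with \eqref{stab}, that $a_2=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{del}]
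\emph{The range of $\theta$.} Clearly $a_2\ge a_1$. Given an extremal tuple, choose a unit vector $u$ and $a<1$ such that all its points satisfy $|\langle\cdot,u\rangle|<a$. A nearby inscribed simplex and its translate by $2au$ are compatible, and their circumballs overlap in a fixed positive volume. After rescaling, this gives $a_2<2a_1$.

\emph{Part (b).} If $a_2=a_1$, then along a minimizing sequence both radii tend to $\tau^{-1/k}$ and the distance of the centres tends to zero. The two simplices are separated by the hyperplane through the intersection of their circumspheres. A subsequential limit gives the required extremal tuples.

Conversely, let two extremal tuples lie in $\{\langle\cdot,u\rangle\le a\}$ and $\{\langle\cdot,u\rangle\ge a\}$. We may assume $|a|<1$. Otherwise one of them is a single repeated point, and we use it twice, with a hyperplane through it and $o$. For small $s>0$, map the second tuple by $y\mapsto su+(1-as)y$. The image sphere meets the unit sphere at height $a+s(1-a^2)/2$. The first tuple lies strictly below this height, and the image of the second lies strictly above it. So approximating simplices are compatible. Letting $s\to0$ gives $a_2=a_1$.

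\emph{Part (a).} Rescale and define $t$, $W_t$ and $\beta(t)$ as in the proof of Theorem \ref{vor}. We apply Theorem \ref{main} with $m=d+1$ and the closed circumballs as stopping sets. Let $N_*(a)$ be the measure of the vertex tuples of simplices with size greater than $1$, circumcentre in $[0,1]^d$ and circumball of volume at most $a$. It vanishes for $a<a_1$, is positive for $a>a_1$ and grows polynomially. By the Mecke equation,
\begin{align}
\beta(t)=\frac{t^{d+1}}{(d+1)!}\int_0^\infty te^{-ta}N_*(a)\,\mathrm da,\qquad
\Delta\le C\lambda_d(W_t)\sum_{\ell=0}^dt^{2d+2-\ell}\int_0^\infty te^{-ta}N_\ell(a)\,\mathrm da.\label{lap}
\end{align}
Hence \eqref{scale} holds and $\Delta\le\gamma^{-\theta+o(1)}$. The same computation applies to $U$, with $\lambda_d(B_1)+\lambda_d(B_2)\ge2a_1$ in place of $\lambda_d(B_1\cup B_2)$. It gives $U\le\gamma^{-1+o(1)}$.

For $p$, take a compatible pair with sizes greater than $1$, and a bounded neighbourhood $A$ of $B_1\cup B_2$ of volume less than $a_2+\eps<2a_1$. These properties persist when each vertex is moved by at most some $\delta>0$, common vertices remaining common. For large $t$, with probability at least $e^{-t(a_2+\eps)}$ the process $\eta$ has one point within $\delta$ of each vertex and no other point in $A$. It then has two cells of size greater than $1$ whose circumballs overlap in volume at least $2a_1-a_2-\eps$. Using disjoint translates of $A$ as in Section 4, we obtain $p\ge\gamma^{-\theta+o(1)}$. Theorem \ref{main}(d) and Corollary \ref{cor} give $D\asymp D_0\asymp\Theta=\gamma^{-\theta+o(1)}$.

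\emph{Part (c).} The value of $\theta$ follows from $a_1=\kappa_d/\tau_d$, Lemma \ref{pairs} and \eqref{taud}. Parametrizing simplices by centre, radius and shape, Lemma \ref{reg} gives $N_*(a_1+\eps)\asymp\eps^{1+j_d}$. So \eqref{lap} and Lemma \ref{pairs} yield
\[
\beta(t)\asymp t^{d-j_d}e^{-a_1t},\qquad\Delta\le C\lambda_d(W_t)\,t^{-j_{d-1}}e^{-a_2t}.
\]

Fix a large cube. Count the pairs of cells of volume greater than $1$ that share a facet and have both circumballs in the cube. Such a pair is an edge of $\mathcal G$ whenever the cube lies in $W_t$. By Lemma \ref{pairs} with $\eps=1/t$, the mean of the count is at least $t^{-j_{d-1}}e^{-a_2t}/C$. The count is bounded by a constant, since cells have disjoint interiors. So the probability that it is positive is of at least the same order. Disjoint cubes are independent, and therefore $p\ge\lambda_d(W_t)t^{-j_{d-1}}e^{-a_2t}/C$.

Finally, $\lambda_d(W_t)\asymp1/\beta(t)$ and $j_d-j_{d-1}=d/2$. Theorem \ref{main}(d) gives
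\[
\Theta\asymp t^{-d/2}e^{-\theta a_1t},\qquad\text{while}\qquad\gamma=\frac{ct}{\beta(t)}\asymp t^{(d-1)(d-2)/4}e^{a_1t}.
\]
Eliminating $t$ proves the assertion.
\end{proof}

\end{document}
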